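\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\usepackage[toc,page]{appendix}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\fn}{\mathfrak n}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dom}{dom}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\title{The solution of linear initial-boundary value problems of mixed
dissipative--dispersive type with variable coefficients}
\author{Claude}
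\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that $q_t=\alpha\nabla\cdot(\beta\nabla q)+\gamma q+f$ is well posed in $L^2$, in any dimension, for uniformly elliptic complex coefficients that are measurable in space and Lipschitz in time, provided the angles of the sectors containing $\alpha$ and $\beta$ add up to at most $\pi/2$. Equality is allowed. Thus the equation may be a heat equation, a Schr\"odinger equation, and a time-reversed Schr\"odinger equation on the parts of an arbitrary measurable partition. The condition on the angles is sharp. The proof rests on a generation theorem for the product of two sectorial operators at the critical angle. We also show that the holomorphic functional calculus of such a product holds on the critical sector itself. In one dimension, with the regularity assumed by Farkas and Deconinck, we show that the whole-line and half-line problems are well posed if and only if $\Re(\alpha\beta)\ge0$. On a finite interval, unless the equation is purely dispersive, the only further condition is Birkhoff regularity. In all these one-dimensional cases, the explicit representation of the Unified Transform Method gives the solution.
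\end{abstract}

\tableofcontents

\section{Introduction}

The Unified Transform Method (UTM) of Fokas \cite{fokas} expresses the solution of a linear Initial-Boundary Value Problem (IBVP) as a contour integral. For constant coefficients it treats the heat equation and the Schr\"odinger equation alike, and it has been extended to potentials \cite{fokas04}, to interfaces \cite{SD}, and to coefficients that depend on time only \cite{KO}. Farkas and Deconinck \cite{FD} found an explicit representation for $q_t=\alpha(x)(\beta(x)q_x)_x+\gamma(x)q+f$ with complex, absolutely continuous coefficients. They require $\sup|\arg(\alpha\beta)|<\pi/2$, and they set aside the problems for which this supremum equals $\pi/2$, which they call partially or fully dispersive. For those problems their integrands lose their exponential decay, and it is not clear that there is a solution to represent. This paper addresses that question, in any dimension and for coefficients depending on space and time.

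The operator $-\alpha\nabla\cdot\beta\nabla$ is the product of two operators whose numerical ranges lie in sectors, say of half-angles $\omega_1$ and $\omega_2$. If $\omega_1+\omega_2<\pi/2$, the Lax--Milgram lemma gives an analytic semigroup. If $\omega_1+\omega_2=\pi/2$ and one factor is a constant multiple of a self-adjoint operator, that factor provides an energy, and classical methods apply \cite{LM,GL}. In general there is neither smoothing nor a visible energy, and the numerical range of the product can be all of $\C$. The strongest results we know of for measurable $\alpha$ and $\beta$ are those of Axelsson, Keith, and McIntosh \cite{AKM1,AKM2}, which extend the solution of the Kato square root problem \cite{CMM,KM,AHLMT}. They bound functions of the operator that are bounded and holomorphic on a sector \emph{strictly} larger than that of half-angle $\omega_1+\omega_2$. At the critical angle this excludes $e^{-tz}$. The dispersive theory of Burq and Planchon \cite{BP} allows rough coefficients, but real ones.

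Our approach is to separate the solution into its positive and negative frequencies in \emph{time}. On each dyadic band of either sign there is an energy inequality, with a different multiplier for the two signs. The bands can be summed in every space strictly between $L^2$ and $H^1$, by an argument that is entirely abstract. The passage to $L^2$ uses the Kato square root estimate, and we show by an example that no abstract argument can replace it. In one dimension, we treat the general problem as a perturbation of the reflectionless problem $\alpha=\beta$, which the general theory covers.

We state the abstract results in Section~\ref{sec:abstract} and the results in $d$ dimensions in Section~\ref{sec:d}. The main ones are Theorems~\ref{thm:abstract} and~\ref{thm:d}. Sections~\ref{sec:wl}, \ref{sec:hl}, and~\ref{sec:fi} give necessary and sufficient conditions and explicit solutions for the whole-line, half-line, and finite-interval problems. Examples follow the statements. The proofs are in Appendices~\ref{app:stab}--\ref{app:nec}. All boundary conditions in this paper are homogeneous.

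Several of our tools are borrowed. A multiplier that depends on the sign of the time frequency was used by Kaplan \cite{kaplan} for strictly parabolic problems, and the addition of phases is familiar from the small phase theorem of control theory \cite{CWKQ}, where the inequality is strict. Adding the adjoint to a resolvent to obtain a positive kernel is the device of Crouzeix and Delyon \cite{CD}, who treat a single sectorial operator. Paulsen's theorem is used as by Le Merdy \cite{lemerdy}. Stable products of semigroups and smooth perturbations are ideas of Kato \cite{kato70,kato66}. The series in the explicit solutions are those of \cite{FD}.

\section{Assumptions and definitions}\label{sec:ass}

We consider
\begin{subequations}\label{eqn:pde}
\begin{align}
q_t&=\alpha\,\nabla\cdot(\beta\nabla q)+\gamma q+f, && x\in\D\subseteq\R^d,\quad 0<t<T,\\
q(x,0)&=q_0(x), && x\in\D,
\end{align}
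\end{subequations}
where $\alpha$ is a scalar and $\beta$ is a $d\times d$ matrix. We write $\cL=\alpha\nabla\cdot\beta\nabla+\gamma$ and $S_\theta=\{z:|\arg z|\le\theta\}\cup\{0\}$. Inner products are linear in the first argument, and $c,C$ denote positive constants that may change from line to line. A problem with time-independent coefficients is called \emph{well posed} if $\cL$ generates a $C_0$-semigroup on $L^2(\D)$.

For the abstract problem, $H$ is a complex Hilbert space with norm $\|\cdot\|$, and $\Lambda\ge1$ is self-adjoint. We put $H_s=\dom\Lambda^{s/2}$, $\|u\|_s=\|\Lambda^{s/2}u\|$, and $V=H_1$, so that $V\subset H\subset V^*$. Every Hilbert space $V$ that is densely and contractively embedded in $H$ arises in this way, and $H_s=[H,V]_s$.

\begin{definition}\label{def:adm}
Fix $0<\kappa\le1$ and $0<\omega<\pi/2$. A pair of operators $P:H\to H$, $Q:V\to V^*$ is \emph{admissible} if both have norm at most $1/\kappa$ and, for all $u$,
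\begin{equation}
\Re\ip{Pu}{u}\ge\kappa\|u\|^2,\quad \ip{Pu}{u}\in S_\omega,\qquad
\Re\ip{Qu}{u}\ge\kappa\|u\|_V^2,\quad \ip{Qu}{u}\in S_{\pi/2-\omega}.
\end{equation}
The associated operator is $L=P^{-1}Q$, with domain $\{u\in V:Qu\in H\}$.
\end{definition}

\begin{assumption}\label{ass:d}
For the problem in $d$ dimensions we assume the following.
\begin{enumerate}
\item\label{it:dom} $\D$ is $\R^d$ or a bi-Lipschitz image of a smooth bounded domain. The boundary condition is given by the form domain $V$, which is $H_0^1(\D)$, $H^1(\D)$, or a space of mixed conditions as in \cite[Theorem 1.1]{AKM2}.
\item The maps $t\mapsto\alpha(\cdot,t),\beta(\cdot,t)$ are Lipschitz from $[0,T]$ to $L^\infty(\D)$, and $\gamma\in L^\infty(\D\times(0,T))$.
\item\label{it:ell} For some $c>0$, $\Re\alpha\ge c$ and $\Re(\beta\xi\cdot\bar\xi)\ge c|\xi|^2$ for all $\xi\in\C^d$.
\item\label{it:phase} For some $0<\omega<\pi/2$, $\alpha\in S_\omega$ and $\beta\xi\cdot\bar\xi\in S_{\pi/2-\omega}$ for all $\xi\in\C^d$.
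\end{enumerate}
\end{assumption}

\begin{definition}\label{def:sol}
Under Assumption~\ref{ass:d}, let $H=L^2(\D)$, $P(t)=1/\alpha(\cdot,t)$, $\ip{Q(t)u}{v}=\int_\D(\beta\nabla u\cdot\nabla\bar v+u\bar v)\,dx$, and $L(t)=P(t)^{-1}Q(t)$. A \emph{solution} of $q'+Lq=g$ is a function $q\in C([0,T];H)$ such that $L^{-1}q$ is absolutely continuous and
\begin{equation}\label{eqn:mild}
(L^{-1}q)'=(L^{-1})'q-q+L^{-1}g\qquad\text{for a.e. }t.
\end{equation}
A solution of \eqref{eqn:pde} is such a function with $g=(\alpha+\gamma)q+f$ and $q(0)=q_0$.
\end{definition}

\begin{assumption}\label{ass:1}
For the one-dimensional problems, $\D=(x_l,x_r)$ is the line, a right half line, or a finite interval, $f=0$, and the coefficients do not depend on $t$. In place of Assumption~\ref{ass:d} we assume the following.
\begin{enumerate}
\item $\alpha,\beta,1/\alpha,1/\beta,\gamma\in L^\infty(\D)$.
\item $\beta/\alpha$ and $\gamma$ are locally absolutely continuous, with derivatives in $L^1(\D)$.
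\item Either $\alpha\beta$ is continuous, or $\Re(Z/\beta)\ge0$ a.e.\ for a continuous square root $Z$ of $\beta/\alpha$.
\end{enumerate}
The domain of $\cL$ consists of the $q$ with $q,\beta q'\in H^1(\D)$ that satisfy the boundary conditions.
\end{assumption}

\begin{rem} $ $
\begin{itemize}
\item Equation \eqref{eqn:mild} is the differential equation multiplied by $L^{-1}$. For time-independent coefficients it defines the usual mild solution. Derivatives of operators are strong derivatives, which exist almost everywhere for Lipschitz families on separable Hilbert spaces.
\item The equation is unchanged if $\alpha$ is multiplied and $\beta$ is divided by the same constant. For instance, $q_t=i\nabla^2q$ satisfies Assumption~\ref{ass:d} with $\alpha=\beta=e^{i\pi/4}$.
\item Assumption~\ref{ass:1} follows from the regularity and boundedness hypotheses of \cite{FD}, without their condition on $\arg(\alpha\beta)$.
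\end{itemize}
\end{rem}

In one dimension the relevant condition is Petrovskii's,
\begin{equation}\label{eqn:petr}
\Re\big(\alpha(x)\beta(x)\big)\ge0\qquad\text{for a.e. }x\in\D.
\end{equation}
If it holds, we can and do choose the sign of $Z$ so that $\mu=Z/\beta=1/(\alpha Z)$ takes values in $S_{\pi/4}$. Note that $\mu^2=1/(\alpha\beta)$.

\begin{definition}\label{def:series}
Suppose Assumption~\ref{ass:1} and \eqref{eqn:petr} hold. Let $\Omega_\sigma=\{k:\Im k>0,\ \Re k^2<-\sigma\}$, with its boundary oriented from left to right. For $k\in\Omega_\sigma$ with $\sigma>\|\gamma\|_\infty$, put
\[
\fn=\mu\sqrt{1+\gamma/k^2},\qquad \rho=\frac{(\beta\fn)'}{2\beta\fn},\qquad N(k,x)=\int_{x_0}^x\fn\,d\xi,
\]
with the principal root and a fixed $x_0\in\D$. As in \cite{FD}, let $\cE_0^{(a,b)}=1$ and
\begin{equation}
\cE_n^{(a,b)}=\int_{a=y_0<y_1<\dots<y_{n+1}=b}\ \prod_{p=1}^n\rho(k,y_p)\,
\exp\Big(ik\sum_{p=0}^n\big(1-(-1)^{n-p}\big)\int_{y_p}^{y_{p+1}}\fn\,d\xi\Big)\,dy_1\cdots dy_n,
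\end{equation}
and define $\tilde\cE_n^{(a,b)}$ in the same way with $(-1)^p$ in place of $(-1)^{n-p}$. With a continuous branch of $\sqrt{\beta\fn}$, let
\begin{gather}
\psi_+=\frac{e^{ikN}}{\sqrt{\beta\fn}}\sum_{n=0}^\infty(-1)^n\cE_n^{(x,x_r)},\qquad
\psi_-=\frac{e^{-ikN}}{\sqrt{\beta\fn}}\sum_{n=0}^\infty\tilde\cE_n^{(x_l,x)},\qquad
\Delta_0(k)=\sum_{n=0}^\infty\cE_{2n}^{(x_l,x_r)},\\
\Phi_0(k,x)=\int_\D\psi_-(k,\min(x,y))\,\psi_+(k,\max(x,y))\,\frac{q_0(y)}{\alpha(y)}\,dy.
\end{gather}
We say that $(\Phi,\Delta)$ \emph{represents the solution} if, for all sufficiently large $\sigma$, $\Delta$ has no zeros in $\overline{\Omega}_\sigma$ and
\begin{equation}\label{eqn:rep}
q(x,t)=\lim_{R\to\infty}\frac1{2\pi}\int_{\partial\Omega_\sigma\cap\{|k|<R\}}\frac{\Phi(k,x)}{\Delta(k)}\,e^{-k^2t}\,dk
\end{equation}
in $L^2(\D)$, for every $q_0\in L^2(\D)$ and $t>0$.
\end{definition}

The contour is a hyperbola asymptotic to the contour of \cite{FD}. The shift keeps $\Re(ik\fn)$ negative where the equation is dispersive.

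\section{The abstract problem}\label{sec:abstract}

Consider $Pu'+Qu=0$. Neither operator is assumed to be symmetric, and they need not commute.

\begin{theorem}\label{thm:abstract}
Let $0<s<1$. For every admissible pair, the part of $-L$ in $H_s$ generates a bounded $C_0$-semigroup. There is $C=C(s,\kappa,\omega)$ such that, for all admissible pairs $(P_1,Q_1),\dots,(P_m,Q_m)$ and all $t_1,\dots,t_m\ge0$,
\begin{equation}\label{eqn:stab}
\big\|e^{-t_mL_m}\cdots e^{-t_1L_1}\big\|_{H_s\to H_s}\le Ce^{C\epsilon},\qquad
\epsilon=\sum_{j=1}^{m-1}\big(\|P_{j+1}-P_j\|+\|Q_{j+1}-Q_j\|\big).
\end{equation}
\end{theorem}

The theorem applies to coercive equations and systems of any order on arbitrary open sets. The next result takes the place of the spectral theorem. It allows any total angle below $\pi$.

\begin{theorem}\label{thm:spectral}
Let $P$ be bounded with $\Re\ip{Pu}{u}\ge\kappa\|u\|^2$, and let $Q$ be an m-sectorial operator in $H$. Suppose their numerical ranges lie in $S_{\omega_1}$ and $S_{\omega_2}$, where $\omega_1,\omega_2<\pi/2$ and $\vartheta=\omega_1+\omega_2>0$. If $L=P^{-1}Q$ is injective and has a bounded $H^\infty$ calculus on some sector, then $H$ has an equivalent Hilbert norm in which
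\begin{equation}\label{eqn:vN}
\|\varphi(L)\|\le\sup_{S_\vartheta}|\varphi|
\end{equation}
for every rational function $\varphi$ that is bounded on $S_\vartheta$.
\end{theorem}

\begin{proof}
Theorems~\ref{thm:abstract} and~\ref{thm:spectral} are proved in Appendices~\ref{app:stab} and~\ref{app:spec}.
\end{proof}

\subsection{A note about the endpoint \texorpdfstring{$s=0$}{s=0}}

If the two angles add up to less than $\pi/2$, then $-L$ generates a semigroup on $H$ itself. At the critical angle this is false.

\begin{proposition}\label{prop:counter}
There is an admissible pair for which $-L$ does not generate a $C_0$-semigroup on $H$.
\end{proposition}

The example is constructed in Appendix~\ref{app:nec}. It shows that the $L^2$ results below depend on $L$ being a differential operator.

\section{The problem in \texorpdfstring{$d$}{d} dimensions}\label{sec:d}

\begin{theorem}\label{thm:d}
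Under Assumption~\ref{ass:d}, for every $q_0\in L^2(\D)$ and $f\in L^1(0,T;L^2(\D))$, the IBVP \eqref{eqn:pde} has a unique solution, and
\begin{equation}\label{eqn:apriori}
\sup_{0\le t\le T}\|q(t)\|\le C\Big(\|q_0\|+\int_0^T\|f(t)\|\,dt\Big).
\end{equation}
The constant depends only on $\D$, $V$, $T$, $c$, $\omega$, the bounds of the coefficients, and their Lipschitz constants in $t$. If the coefficients do not depend on $t$, the problem is well posed. If in addition $\D=\R^d$ and $\gamma=0$, the semigroup is contractive in an equivalent Hilbert norm on $L^2(\R^d)$.
\end{theorem}

The next theorem shows that no better condition on the phases exists. It compares the phase of $\alpha$ at one point with the phase of $\beta$ at another.

\begin{theorem}\label{thm:sharp}
Let $\Theta\subset(-\pi/2,\pi/2)^2$ be compact and nonempty, and let $d\ge1$. The following are equivalent.
\begin{enumerate}
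\item[(a)] The equation $q_t=\alpha\nabla\cdot(\beta\nabla q)$ is well posed on $\R^d$ for all scalar functions $\alpha(x),\beta(x)$ with $\alpha^{\pm1},\beta^{\pm1}\in L^\infty$ and $(\arg\alpha,\arg\beta)\in\Theta$ a.e.
\item[(b)] $|\theta_1+\theta_2'|\le\pi/2$ for all $(\theta_1,\theta_2),(\theta_1',\theta_2')\in\Theta$.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorems~\ref{thm:d} and~\ref{thm:sharp} are proved in Appendices~\ref{app:L2} and~\ref{app:nec}.
\end{proof}

\subsection{Example: A composite of heat and Schr\"odinger media}

Split $\R^d$ into three measurable sets, and let $\alpha=\beta$ equal $1$, $e^{i\pi/4}$, and $e^{-i\pi/4}$ on them. The equations of the three media are $q_t=\nabla^2q$, $q_t=i\nabla^2q$, and $q_t=-i\nabla^2q$. By Theorem~\ref{thm:d} the problem is well posed, and the constant in \eqref{eqn:apriori} does not depend on the partition. In particular it does not depend on the number of interfaces. Each coefficient may also be multiplied by its own measurable function with positive upper and lower bounds.

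The $L^2$ norm is not an energy here. For $d=1$ and a single interface at $x=0$,
\[
\ip{\cL q}{q}=-\int_\R\alpha\beta|q'|^2\,dx+\big(\alpha(0^-)-\alpha(0^+)\big)\,(\beta q')(0)\,\overline{q(0)}.
\]
Since $(\beta q')(0)$ can be prescribed by an arbitrarily small change of $q$ in $H^1$, the numerical range of $\cL$ is $\C$.

\section{The whole-line problem}\label{sec:wl}

Let $\D=\R$. Under Assumption~\ref{ass:1} the phases of $\alpha$ and $\beta$ may separately wind any finite number of times, so Assumption~\ref{ass:d} need not hold.

\begin{theorem}\label{thm:wl}
Under Assumption~\ref{ass:1}, the whole-line problem is well posed if and only if \eqref{eqn:petr} holds. In that case $(\Phi_0,\Delta_0)$ represents the solution.
\end{theorem}

\begin{proof}
For this theorem and the next two, sufficiency and the representation are proved in Appendix~\ref{app:1d}, and necessity in Appendix~\ref{app:nec}.
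\end{proof}

\subsection{Example: The heat kernel on a Lipschitz curve}

Let $z(x)=x+ih(x)$ with $h$ real and Lipschitz, and take $\alpha=\beta=1/z'$ and $\gamma=0$. The problem is well posed if and only if $|h'|\le1$ a.e. Here $\rho=0$, $\Delta_0=1$, and $\psi_\pm$ are multiples of $e^{\pm ikz}$. Inverting the Laplace transform gives, for $q_0\in L^1\cap L^2$,
\[
q(x,t)=\frac1{\sqrt{4\pi t}}\int_\R e^{-(z(x)-z(y))^2/(4t)}\,q_0(y)\,z'(y)\,dy.
\]
By Theorem~\ref{thm:d}, these operators are bounded on $L^2$ uniformly in $t$, for every curve of slope at most one, although the kernel need not decay. After a rotation by $\pi/4$, this is the free Schr\"odinger equation under an arbitrary monotone Lipschitz complex scaling. The lack of an $L^2$ energy for sharp exterior scaling is discussed in \cite{FMN}.

\section{The half-line problem}\label{sec:hl}

Let $\D=(x_l,\infty)$, with the boundary condition
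\[
U(q)=a_0q(x_l)+a_1(\beta q')(x_l)=0,\qquad (a_0,a_1)\in\C^2\setminus\{0\}.
\]

\begin{theorem}\label{thm:hl}
Under Assumption~\ref{ass:1}, the half-line problem is well posed if and only if \eqref{eqn:petr} holds. In that case the solution is represented by
\begin{equation}
\Phi=U(\psi_+)\Phi_0-U(\Phi_0)\psi_+,\qquad \Delta=U(\psi_+)\Delta_0.
\end{equation}
\end{theorem}

\section{The finite-interval problem}\label{sec:fi}

Let $\D=(x_l,x_r)$, with two independent boundary conditions
\[
U_j(q)=a_{j1}q(x_l)+a_{j2}(\beta q')(x_l)+b_{j1}q(x_r)+b_{j2}(\beta q')(x_r)=0,\qquad j=1,2.
\]
Let $m_{ij}$ be the minor formed from columns $i$ and $j$ of the $2\times4$ coefficient matrix, and write $Z_l=Z(x_l)$, $Z_r=Z(x_r)$.

\begin{definition}\label{def:reg}
The boundary conditions are \emph{regular} if $m_{24}\ne0$, or $Z_lm_{23}\ne Z_rm_{14}$, or they are equivalent to $q(x_l)=q(x_r)=0$. The equation is \emph{purely dispersive} if $i\alpha\beta$ is positive a.e.\ or negative a.e.
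\end{definition}

This is Birkhoff regularity \cite{locker}. It comprises Boundary Cases 1 and 2 of \cite{FD} and the regular part of their Case 3.

\begin{theorem}\label{thm:fi}
Under Assumption~\ref{ass:1}, suppose the equation is not purely dispersive. The finite-interval problem is well posed if and only if \eqref{eqn:petr} holds and the boundary conditions are regular. In that case the solution is represented by
\begin{equation}
\Phi=\det\begin{pmatrix}\Phi_0&\psi_+&\psi_-\\U_1(\Phi_0)&U_1(\psi_+)&U_1(\psi_-)\\U_2(\Phi_0)&U_2(\psi_+)&U_2(\psi_-)\end{pmatrix},\qquad
\Delta=\Delta_0\det\begin{pmatrix}U_1(\psi_+)&U_1(\psi_-)\\U_2(\psi_+)&U_2(\psi_-)\end{pmatrix}.
\end{equation}
\end{theorem}

The exclusion is needed. For $q_t=iq_{xx}$ on $(0,1)$, the conditions $q(1)=2q(0)$, $q'(1)=2q'(0)$ are regular, but the eigenvalues $-i(2\pi n-i\log2)^2$, $n\in\mathbb Z$, have real parts that are unbounded above. By the theorem, dissipation on any set of positive measure removes this instability.

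\subsection{Example: The Ginzburg--Landau equation with vanishing diffusion}

Consider $q_t=a(x)q_{xx}+q$ on $(0,1)$ with periodic boundary conditions, where $a$ is absolutely continuous and has no zeros on $[0,1]$, and $\Re a\not\equiv0$. The case $\Re a=1$ is solved in \cite{FD}. We have $Z=\mu=a^{-1/2}$, $m_{23}=1$, and $m_{14}=-1$. If $\Re a\ge0$, then $\Re(Z_l+Z_r)>0$, so the conditions are regular. Hence the problem is well posed if and only if $\Re a\ge0$. The diffusion may vanish on any proper closed subset, and the dispersion may have both signs there.

\begin{appendices}

\section{Proofs: the propagators are bounded}\label{app:stab}

In the next two lemmas $\Lambda$ is bounded, so that all operators are bounded and all the norms on $H$ are equivalent. The constants depend only on $s,\kappa,\omega$.

Let $(P(t),Q(t))$, $t\in\R$, be a step function with admissible values and total variation $\epsilon$. Put $\cP=P\partial_t+Q$ and $D=-i\partial_t$. The \emph{spectrum} of a function of $t$ is the support of its Fourier transform. For $j\in\mathbb Z$, let $X_j$ be $V$ with the norm $(\|v\|^2+2^{-j}\|v\|_V^2)^{1/2}$, so that
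\begin{equation}\label{eqn:dual}
\|g\|_{X_j^*}\le\min\big(\|g\|,\,2^{j/2}\|g\|_{V^*}\big).
\end{equation}
For $R=P$ or $R=Q$ we have $\int\|R(t)-R(t-y)\|\,dt\le\epsilon|y|$. Writing a Fourier multiplier $m\in C_c^\infty(\R)$ as a convolution, we obtain
\begin{equation}\label{eqn:comm}
\|[R,m(2^{-j}D)]w\|_{L^1}\le C_m\,\epsilon\,2^{-j}\|w\|_{L^\infty},
\end{equation}
where $w$ is measured in the domain space of $R$ and the commutator in its target space.

\begin{lemma}\label{lem:band}
Let $\epsilon$ be sufficiently small. If $v\in L^1(\R;H)$ has spectrum in $[2^{j-1},2^{j+1}]$ or in $[-2^{j+1},-2^{j-1}]$, then
\[
\|v\|_{L^\infty X_j}\le C\|\cP v\|_{L^1X_j^*}.
\]
\end{lemma}

\begin{proof}
We treat positive frequencies. For negative ones, replace $i$ by $-i$ throughout. After rescaling time, the spectrum is in $[1/2,2]$ and $Q$ is replaced by $2^{-j}Q$, which we again call $Q$. Both sides of the inequality are unchanged. Put
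\[
E=\|\cP v\|_{L^1X_j^*}\|v\|_{L^\infty X_j}+\epsilon\|v\|_{L^\infty X_j}^2.
\]
Fix a real function $\eta$ with spectrum in $[-1/4,1/4]$ such that
\[
1\le\eta\le2,\qquad 0\le-\eta'\le\tfrac18\cot\omega,\qquad -\eta'\ge c\ \text{ on }[-1,1].
\]
One may take for $-\eta'$ a small multiple of $\chi^2$, where $\hat\chi\ge0$ is a smooth even bump on $[-1/8,1/8]$. The function $w=\eta v$ has spectrum in $[1/4,9/4]$. Choose a real $m\in C_c^\infty$ equal to $\sqrt{\tau-1/8}$ on this interval, and let $M=m(D)$. Then $w'=\frac i8w+iM^2w$, so
\[
\eta\cP v=\zeta Pw+iPM^2w+Qw,\qquad \zeta=-\frac{\eta'}\eta+\frac i8.
\]
Pair this with $w$ and integrate. By $PM^2=MPM+[P,M]M$ and \eqref{eqn:comm},
\begin{equation}\label{eqn:three}
\Big|\int\zeta\ip{Pw}{w}\,dt+i\int\ip{PMw}{Mw}\,dt+\int\ip{Qw}{w}\,dt\Big|\le CE.
\end{equation}

Multiply the three terms by $e^{-i\omega}$. The second then has argument in $[\pi/2-2\omega,\pi/2]$, and the third in $[-\pi/2,\pi/2-2\omega]$. Both have nonnegative real part. For the first, write $\arg\zeta=\pi/2-\phi$, where $0\le\phi\le\pi/2-\omega$ by the choice of $\eta$. For some $\theta\in[0,2\omega]$,
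\[
\Re\big(e^{-i\omega}\zeta\ip{Pw}{w}\big)=|\zeta|\,|\ip{Pw}{w}|\sin(\phi+\theta)\ge\kappa|\zeta|\sin\phi\,\|w\|^2=-\kappa\eta\eta'\|v\|^2,
\]
because $\phi\le\phi+\theta\le\pi-\phi$. Translating $\eta$, we get $\int_I\|v\|^2dt\le CE$ for every interval $I$ of length $2$.

Both $v$ and $v'$ are convolutions of $v$ with fixed Schwartz functions. Hence $\|v\|^2+\|v'\|^2\le CE$ for all $t$. Then
\[
\int_I\Re\ip{Qv}{v}\,dt=\Re\int_I\ip{\cP v-Pv'}{v}\,dt\le CE,
\]
so $\int_I\|v\|_{X_j}^2dt\le CE$. The same convolution gives $\|v\|_{L^\infty X_j}^2\le CE$. For small $\epsilon$, the second term of $E$ is absorbed on the left.
\end{proof}

\begin{lemma}\label{lem:small}
There is $\epsilon_0>0$ such that the product in \eqref{eqn:stab} has norm at most $C$ if $\epsilon\le\epsilon_0$.
\end{lemma}

\begin{proof}
By continuity in the operators, we may add a small positive constant to every $P_j$. Since $P_j$ is bounded, this makes its sector strictly smaller. The spectrum of $L_m$ then lies in $\Re z>0$, as $|\ip{(Q_m-zP_m)u}{u}|\ge c(z)\|u\|^2$ for $\Re z\le0$.

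Let the step function take the values $(P_j,Q_j)$ on successive intervals of lengths $t_j$, starting at $t=0$. Extend the first value to $t<0$ and the last to $+\infty$. Let $u$ solve $\cP u=0$ for $t>0$ with $u(0)=u_0$, and put $u(t)=e^{t\Lambda}u_0$ for $t<0$. Then $u$ is Lipschitz, $u$ and $u'$ decay exponentially, and
\[
\cP u=F,\qquad F=\mathbf 1_{t<0}\,(P_1\Lambda+Q_1)e^{t\Lambda}u_0.
\]
Choose $\varphi\in C_c^\infty(1/2,2)$ with $\sum_j\varphi(2^{-j}\tau)=1$ for $\tau>0$. Let
\[
\Pi_j^\pm=\varphi(\pm2^{-j}D),\qquad a_j=\max_\pm\|\Pi_j^\pm u\|_{L^\infty X_j},\qquad c_n=\min(1,2^{-n/2}).
\]
The series $u=\sum_{j,\pm}\Pi_j^\pm u$ converges in $H^1(\R;H)$. Since $a_j=O(2^{-j})$ as $j\to\infty$ and $a_j=O(2^{j/2})$ as $j\to-\infty$, the sum $\sum2^{js}a_j^2$ is finite.

For $h\in H$ write $h^{(\ell)}=\mathbf 1_{[2^\ell,2^{\ell+1})}(\Lambda)h$, and put $b_\ell=\|u_0^{(\ell)}\|$. The function $w_\ell=\mathbf 1_{t<0}e^{t\Lambda}u_0^{(\ell)}$ has $L^1H$ norm at most $2^{-\ell}b_\ell$ and total variation at most $3b_\ell$. The kernel of $\Pi_j^\pm$ has mean zero, so $\|\Pi_j^\pm w_\ell\|_{L^1H}\le C2^{-\max(j,\ell)}b_\ell$. Using \eqref{eqn:dual} and
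\begin{equation}\label{eqn:matrix}
2^{-\max(j,\ell)}\big(2^\ell+2^{(j+\ell)/2}\big)\le2c_{j-\ell},
\end{equation}
we find $\|\Pi_j^\pm F\|_{L^1X_j^*}\le C\sum_\ell c_{j-\ell}b_\ell$.

Next, if $w$ has spectrum in $2^{\ell-1}\le|\tau|\le2^{\ell+1}$, then
\begin{equation}\label{eqn:comm2}
\|[R,\Pi_j^\pm]w\|_{L^1}\le C\epsilon\,2^{-\max(j,\ell)}\|w\|_{L^\infty}.
\end{equation}
For $\ell<j+4$ this is \eqref{eqn:comm}. For $\ell\ge j+4$, take $m\in C_c^\infty$ equal to $1$ for $1/2\le|\tau|\le2$ and to $0$ for $|\tau|\le1/4$. Then $[R,\Pi_j^\pm]w=-\Pi_j^\pm[R,m(2^{-\ell}D)]w$, and \eqref{eqn:comm} applies again. The $\ell$th pieces of $u$ have $L^\infty V$ norm at most $2^{\ell/2}a_\ell$, and their derivatives have $L^\infty H$ norm at most $C2^\ell a_\ell$. So \eqref{eqn:dual}, \eqref{eqn:matrix}, and \eqref{eqn:comm2} give $\|[\cP,\Pi_j^\pm]u\|_{L^1X_j^*}\le C\epsilon\sum_\ell c_{j-\ell}a_\ell$.

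Lemma~\ref{lem:band}, applied to $\Pi_j^\pm u$, now yields
\[
a_j\le C\sum_\ell c_{j-\ell}(b_\ell+\epsilon a_\ell).
\]
Since $0<s<1$, we have $\sum_n2^{ns/2}c_n<\infty$. For small $\epsilon$, Young's inequality gives $\sum2^{js}a_j^2\le C\sum2^{\ell s}b_\ell^2\le C\|u_0\|_s^2$. Finally, $\|h^{(\ell)}\|\le c_{\ell-j}\|h\|_{X_j}$, so $\|u(t)^{(\ell)}\|\le2\sum_jc_{\ell-j}a_j$. A second use of Young's inequality gives $\|u(t)\|_s\le C\|u_0\|_s$ for all $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:abstract}]
Suppose first that $\Lambda$ is bounded. Divide the pairs, in order, into maximal blocks of internal variation at most $\epsilon_0$. There are at most $1+\epsilon/\epsilon_0$ blocks, and Lemma~\ref{lem:small} gives \eqref{eqn:stab}.

In general, let $\pi_n=\mathbf 1_{[1,n]}(\Lambda)$, and replace each pair by
\[
P^n=\pi_nP\pi_n+1-\pi_n,\qquad Q^n=\pi_nQ\pi_n+\Lambda(1-\pi_n).
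\]
These satisfy \eqref{eqn:stab} uniformly in $n$. On $\pi_nH$ this is the bounded case, and on its complement the semigroups are $e^{-t\Lambda}$. The pairs are uniformly coercive and converge strongly to $(P,Q)$. Hence, for $\lambda>0$,
\[
(\lambda P^n+Q^n)^{-1}P^n\to(\lambda P+Q)^{-1}P=(\lambda+L)^{-1}
\]
strongly from $H$ to $V$. The limit maps $H_s$ onto a dense subspace of $V$, since $PH_s$ is dense in $V^*$. By the Trotter--Kato theorem \cite[III.4.9]{EN}, the part of $-L$ in $H_s$ is a generator, and the semigroups converge strongly. Thus \eqref{eqn:stab} passes to the limit.
\end{proof}

\section{Proofs: the critical sector is a spectral set}\label{app:spec}

We use the hypotheses of Theorem~\ref{thm:spectral}. The quotient $\ip{Qu}{u}/\ip{Pu}{u}$ lies in $S_\vartheta$, so $\|(zP-Q)u\|\ge\kappa\operatorname{dist}(z,S_\vartheta)\|u\|$. The same holds for the adjoint. Hence
\begin{equation}\label{eqn:res}
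F(z)=ie^{i\omega_2}(zP-Q)^{-1}=ie^{i\omega_2}(z-L)^{-1}P^{-1}
\quad\text{satisfies}\quad \|F(z)\|\le\frac1{\kappa\operatorname{dist}(z,S_\vartheta)}.
\end{equation}

\begin{lemma}\label{lem:local}
Let $\chi(z)=z/(1+z)^2$. For every matrix-valued rational function $\varphi$ with $\sup_{S_\vartheta}\|\varphi\|\le1$ and every $t>0$, we have $\|\varphi(L)\chi(tL)\|\le C$, where $C$ does not depend on $\varphi$, on its size, or on $t$.
\end{lemma}

\begin{proof}
Let $g(z)=\varphi(z)\chi(tz)$. Fix $\delta>0$ with $3\delta<\min(\vartheta,\pi-\vartheta,\pi-2\omega_1)$. Choose $\theta\in(\vartheta,\vartheta+\delta)$ so close to $\vartheta$ that $\|\varphi\|\le2$ on $S_\theta$. On this sector,
\begin{equation}\label{eqn:gdecay}
\|g(z)\|\le C\min\big(t|z|,(t|z|)^{-1}\big).
\end{equation}
Write $g(L)$ as a Cauchy integral over $\partial S_\theta$. The two rays are treated symmetrically, so by \eqref{eqn:res} it suffices to bound $\int_0^\infty g(re^{i\theta})\otimes F(re^{i\theta})\,dr$, uniformly in $\theta$. We split $F=(F+F^*)-F^*$.

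The function $\zeta\mapsto g(\zeta e^{i\theta})\otimes F(\bar\zeta e^{i\theta})^*$ is holomorphic for $-\delta\le\arg\zeta\le0$. Rotating the path, the term with $F^*$ equals
\[
e^{-i\delta}\int_0^\infty g(re^{i(\theta-\delta)})\otimes F(re^{i(\theta+\delta)})^*\,dr.
\]
Here $\|F\|\le C/r$, so this term is bounded by \eqref{eqn:gdecay}.

For $\theta\le\arg z\le\theta+2\delta$ we have $\Im(e^{-i\omega_2}z\ip{Pu}{u})\ge0$ and $\Im(e^{-i\omega_2}\ip{Qu}{u})\le0$. So $F(z)^{-1}$ is accretive, and $h(z)=\Re\ip{F(z)u}{u}$ is a nonnegative harmonic function on this sector. Seen from $z_j=2^je^{i(\theta+\delta)}$, harmonic measure has density at least $c2^{-j}$ on the segment $e^{i\theta}[2^j,2^{j+1}]$. Therefore
\[
\int_{2^j}^{2^{j+1}}h(re^{i\theta})\,dr\le C2^jh(z_j)\le C\|u\|^2.
\]
Thus $(F+F^*)\,dr$ is a positive operator measure of mass at most $C$ on each dyadic segment. By the Cauchy--Schwarz inequality, the integral of $g\otimes(F+F^*)$ over such a segment has norm at most $C$ times the supremum of $\|g\|$ there. These suprema have a bounded sum by \eqref{eqn:gdecay}.
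\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spectral}]
By McIntosh's theorem \cite{mc86}, \cite[Theorem 7.3.1]{haasebook}, the bounded $H^\infty$ calculus implies that $\int_0^\infty\|\chi(tL)^nu\|^2\,dt/t$ is comparable to $\|u\|^2$, for $n=1$ and $n=2$. For $\varphi$ as in Lemma~\ref{lem:local} and a column $u$ of elements of $H$, it follows that
\[
\|\varphi(L)u\|^2\le C\int_0^\infty\|\varphi(L)\chi(tL)\,\chi(tL)u\|^2\frac{dt}t\le C\int_0^\infty\|\chi(tL)u\|^2\frac{dt}t\le C\|u\|^2.
\]
So $\varphi\mapsto\varphi(L)$ is a completely bounded unital homomorphism on a subalgebra of $C(S_\vartheta\cup\{\infty\})$. By Paulsen's theorem \cite[Theorem 9.1]{paulsen}, every such homomorphism is similar to a contractive one. This is \eqref{eqn:vN}.
\end{proof}

\section{Proofs: the problem is well posed in \texorpdfstring{$L^2$}{L2}}\label{app:L2}

We use the notation of Definition~\ref{def:sol}, and the following known result.

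\begin{theorem}[Axelsson, Keith, and McIntosh]\label{thm:AKM}
Let $\alpha(x),\beta(x)$ be bounded, and suppose items \ref{it:dom} and \ref{it:ell} of Assumption~\ref{ass:d} hold. Then $L=\alpha(1-\nabla\cdot\beta\nabla)$ has a bounded $H^\infty$ calculus on a sector, and $\dom L^{1/2}=V$ with $\|L^{1/2}u\|$ comparable to $\|u\|_V$. The constants depend only on $\D$, $V$, $c$, $\|\alpha\|_\infty$, and $\|\beta\|_\infty$ \cite[Theorem 3.1, Proposition 3.2, Remark 3.3]{AKM2}. On $\R^d$, the operator $-\alpha\nabla\cdot\beta\nabla$ also has a bounded $H^\infty$ calculus on a sector \cite[Theorem 3.1]{AKM1}.
\end{theorem}

\begin{lemma}\label{lem:L2stab}
Under Assumption~\ref{ass:d}, each $-L(t)$ generates a $C_0$-semigroup on $H$. There is $M$ such that
$\|e^{-s_mL(t_m)}\cdots e^{-s_1L(t_1)}\|_{H\to H}\le M$ whenever $0\le t_1\le\dots\le t_m\le T$ and $s_j\ge0$.
\end{lemma}

\begin{proof}
A bounded $H^\infty$ calculus gives bounded imaginary powers, so $\dom L^{1/4}=[H,\dom L^{1/2}]_{1/2}=H_{1/2}$ \cite[Theorem 6.6.9]{haasebook}. Thus $A(t)=L(t)^{-1/4}$ is an isomorphism from $H$ onto $H_{1/2}$, with uniform constants. It intertwines $L(t)$ with its part in $H_{1/2}$. The pairs $(P(t),Q(t))$ are admissible, so generation follows from Theorem~\ref{thm:abstract}.

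We claim that $\|A(t)-A(\tau)\|_{H\to H_{1/2}}\le C|t-\tau|$. Let $L_\zeta$ have the coefficients $(1-\zeta)(\alpha,\beta)(\tau)+\zeta(\alpha,\beta)(t)$. For complex $\zeta$ with $|\zeta|\,|t-\tau|$ below a fixed small constant, Theorem~\ref{thm:AKM} applies uniformly. Then $L_\zeta^{-1/4}$ is uniformly bounded from $H$ to $H_{1/2}$. It is a constant multiple of $\int_0^\infty\lambda^{-1/4}(\lambda+L_\zeta)^{-1}d\lambda$, so it is holomorphic as a map into $H$, and hence into $H_{1/2}$. The claim follows from the Schwarz lemma.

Write $T_j=e^{-s_jL(t_j)}$ and $A(t_{j+1})A(t_j)^{-1}=1+E_j$, so that $\|E_j\|\le C(t_{j+1}-t_j)$ on $H_{1/2}$. Then
\[
A(t_m)T_m\cdots T_1=T_m(1+E_{m-1})T_{m-1}\cdots(1+E_1)T_1A(t_1).
\]
By \eqref{eqn:stab}, all products of consecutive $T_j$ are bounded on $H_{1/2}$ by one constant $M_0$. Expanding in the $E_j$ bounds the right side by $CM_0\prod_j(1+M_0\|E_j\|)\le CM_0e^{CM_0T}$.
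\end{proof}

\begin{lemma}\label{lem:J}
Let $J=J_n(t)=n(n+L(t))^{-1}$, $n\ge1$. Then $J$ and $J'$ are uniformly bounded on $H$. As $n\to\infty$, $J\to1$ strongly for every $t$, and $J'\to0$ strongly for almost every $t$.
\end{lemma}

\begin{proof}
By coercivity, $(nP+Q)^{-1}$ has norm $O(n^{-1})$ on $H$, and norm $O(n^{-1/2})$ from $H$ to $V$ and from $V^*$ to $H$. So $J=n(nP+Q)^{-1}P$ satisfies $\|Ju\|+n^{-1/2}\|Ju\|_V\le C\|u\|$. For $u\in\dom L$, $Ju=u-(n+L)^{-1}Lu\to u$ in $V$. By density, $Ju\to u$ and $n^{-1/2}\|Ju\|_V\to0$ for every $u\in H$. The assertions on $J'$ now follow from
\[
J'=n(nP+Q)^{-1}P'(1-J)-(nP+Q)^{-1}Q'J.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:d}]
We first solve $q'+Lq=g$ for given $g\in L^1(0,T;H)$. Let $t_j=jh$, and put $L_h(t)=L(t_j)$ and $J_h(t)=J(t_j)$ on $[t_j,t_{j+1})$. Let $q_h$ be the mild solution of $q_h'+L_hq_h=g$, $q_h(0)=q_0$. By Lemma~\ref{lem:L2stab},
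\begin{equation}\label{eqn:qh}
\|q_h(t)\|\le M(\|q_0\|+\|g\|_{L^1H}).
\end{equation}
Moreover,
\[
L_h^{-1}q_h(t)=L^{-1}(0)q_0+\int_0^t(L_h^{-1}g-q_h)\,d\tau+\sum_{0<t_j\le t}\int_{t_{j-1}}^{t_j}(L^{-1})'(\tau)\,q_h(t_j)\,d\tau.
\]
Thus the functions $L^{-1}q_h$ are equicontinuous up to an error $O(h)$. We apply the Arzel\`a--Ascoli argument in the weak topology, and use that $L^{-1}(t)$ is injective. Along a subsequence, $q_h(\tau_h)\rightharpoonup q(\tau)$ whenever $\tau_h\to\tau$, where $q$ is bounded and weakly continuous. Passing to the limit shows that $L^{-1}q$ is absolutely continuous, $q(0)=q_0$, and \eqref{eqn:mild} holds.

Now let $q$ be any bounded, weakly continuous function with these properties. Since $J=n(1-J)L^{-1}$, the function $Jq$ is absolutely continuous, and \eqref{eqn:mild} gives $(Jq)'=J'q-n(1-J)q+Jg$. So $v=J_hJq$ takes values in $\dom L_h$, and between the grid points
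\[
v'+L_hv=J_h(J'q+Jg)+n(J-J_h)q.
\]
At $t_j$ it jumps by $\int_{t_{j-1}}^{t_j}J'(\tau)(Jq)(t_j)\,d\tau$. Apply Duhamel's formula and Lemma~\ref{lem:L2stab} to $v-q_h$, and let $h\to0$ with $n$ fixed:
\[
\limsup_{h\to0}\sup_t\|J^2q-q_h\|\le M\Big(\|J(0)^2q_0-q_0\|+\int_0^T\big(\|J^2g-g\|+\|JJ'q\|+\|J'Jq\|\big)\,dt\Big).
\]
By Lemma~\ref{lem:J} and dominated convergence, the right side tends to zero as $n\to\infty$. Hence the continuous functions $J_n^2q$ form a uniformly Cauchy sequence, with pointwise limit $q$. It follows that $q$ is continuous and that $q_h\to q$ uniformly. This proves existence and uniqueness, with the bound \eqref{eqn:qh}. The bounded term $(\alpha+\gamma)q$ is restored by Picard iteration and Gronwall's inequality.

For time-independent coefficients, $\cL=-L+\alpha+\gamma$ is a bounded perturbation of a generator. If $\D=\R^d$ and $\gamma=0$, then $-\cL$ is injective, and Theorems~\ref{thm:AKM} and~\ref{thm:spectral} apply with $\vartheta=\pi/2$. Taking $\varphi(z)=\lambda/(\lambda+z)$, $\lambda>0$, in \eqref{eqn:vN} shows that the semigroup is contractive in the new norm.
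\end{proof}

\section{Proofs: the one-dimensional problems have the stated solutions}\label{app:1d}

In this appendix Assumption~\ref{ass:1} and \eqref{eqn:petr} hold, and on a finite interval the equation is not purely dispersive. We write $\lambda=-k^2$, which maps $\Omega_\sigma$ onto $\Re\lambda>\sigma$. Bounded perturbations preserve well-posedness, so we take $\gamma=0$ until Lemma~\ref{lem:formula}. Then $\rho=Z'/(2Z)\in L^1(\D)$. For $k\in\Omega_0$ and $h\in L^2(\D)$, put
\[
e_k(x,y)=\exp\Big(ik\int_{\min(x,y)}^{\max(x,y)}\mu\,d\xi\Big),\qquad
w_+[h]=\int_{x_l}^xe_k\,\mu h\,dy,\qquad w_-[h]=\int_x^{x_r}e_k\,\mu h\,dy.
\]
We have $|e_k(x,y)|\le e^{-c(k)|x-y|}$ with $c(k)>0$.

\begin{lemma}\label{lem:smooth}
Uniformly in $x\in\overline\D$ and $\sigma>0$, $\int_{\partial\Omega_\sigma}|w_\pm[h](k,x)|^2\,|dk|\le C\|h\|^2$.
\end{lemma}

\begin{proof}
We may assume that $h$ has compact support. On either ray of $\partial\Omega_0$, and for $y$ on one side of $x$, we have $e_k(x,y)=e^{-|k|\zeta(y)}$ with $\Re\zeta\ge0$. Since $\Re\mu\ge c$, $|\zeta(y)-\zeta(y')|\ge c|y-y'|$. So the image of $dy$ under $\bar\zeta+\delta$ is a Carleson measure on the right half plane, uniformly in $\delta>0$. By Carleson's embedding theorem \cite[Chapter II]{garnett}, the Laplace transform is bounded from $L^2(0,\infty)$ to $L^2$ of this measure. Taking adjoints and letting $\delta\to0$ gives the estimate on $\partial\Omega_0$.

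As a function of $\lambda$, $k^{-1/2}w_\pm$ is a bounded holomorphic function times an outer function. Its boundary values are in $L^2$, because $|d\lambda|=2|k||dk|$. It therefore belongs to the Hardy space $H^2$, and its norm on $\Re\lambda=\sigma$ is at most its norm on the boundary.
\end{proof}

We now rewrite the resolvent equation. Substitute
\begin{equation}\label{eqn:subst}
q=Z^{-1/2}(v_++v_-),\qquad \beta q'=ikZ^{1/2}(v_+-v_-).
\end{equation}
Then $\alpha(\beta q')'+k^2q=2ikZ^{-1/2}h$ is equivalent to
\begin{equation}\label{eqn:system}
v_\pm'=\pm ik\mu v_\pm+\rho v_\mp\pm\mu h.
\end{equation}
The bounded solutions $v=(v_+,v_-)$ of \eqref{eqn:system} are the bounded solutions of
\begin{equation}\label{eqn:integral}
v=w[h]+Eb+Kv,
\end{equation}
where $b=(b_l,b_r)=(v_+(x_l),v_-(x_r))$ are the incoming values, and
\[
Eb=\big(b_le_k(x,x_l),\ b_re_k(x,x_r)\big),\qquad
Kv=\Big(\int_{x_l}^xe_k\,\rho v_-\,dy,\ -\int_x^{x_r}e_k\,\rho v_+\,dy\Big).
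\]
Terms belonging to an infinite endpoint are omitted. All three terms in \eqref{eqn:integral} are in $L^2$, so the bounded solutions are exactly those with $q,\beta q'\in H^1$.

\begin{lemma}\label{lem:K}
In the supremum norm, as $k\to\infty$ in $\Omega_0$, $(1-K)^{-1}$ exists and is uniformly bounded, and $(1-K)^{-1}E=E+o(1)$.
\end{lemma}

\begin{proof}
Let $\varepsilon(k)=\sup_x\big(|\int_{x_l}^x\rho\,e_k^2\,dy|+|\int_x^{x_r}\rho\,e_k^2\,dy|\big)$. If $\rho/\mu\in C_c^1(\D)$, integration by parts gives $\varepsilon(k)=O(1/k)$. Such $\rho$ are dense in $L^1$ and $|e_k|\le1$, so $\varepsilon(k)\to0$ in general. For $y<\min(x,y')$ we have $e_k(x,y)e_k(y,y')=e_k(x,y')e_k(y,\min(x,y'))^2$, and similarly for $y>\max(x,y')$. With Fubini's theorem, this gives $\|K^2\|\le\|\rho\|_{L^1}\varepsilon(k)$ and $\|KE\|\le\varepsilon(k)$. Since $\|K\|\le\|\rho\|_{L^1}$ and $(1-K)^{-1}=(1+K)(1-K^2)^{-1}$, the lemma follows.
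\end{proof}

Next we normalize the boundary conditions. Let $r$ be the rank of the coefficients of the fluxes $\beta q'$. After row operations, $r$ conditions have independent flux parts and the others have none. Divide the former by $ik$. As linear forms in the endpoint values of $(q,\beta q'/(ik))$, the conditions now converge to independent forms as $k\to\infty$. By \eqref{eqn:subst} they read
\begin{equation}\label{eqn:bc}
C_{\rm in}(k)\,b+C_{\rm out}(k)\,v_{\rm out}=0,\qquad v_{\rm out}=(v_-(x_l),v_+(x_r)),
\end{equation}
where both matrices have limits at infinity. On the half line, $C_{\rm in}(\infty)$ is a nonzero number. On the finite interval, up to a nonzero constant,
\[
\det C_{\rm in}(k)=(ik)^{-r}\big(m_{13}+ik(Z_lm_{23}-Z_rm_{14})+k^2Z_lZ_rm_{24}\big).
\]
Considering $r=0,1,2$, we see that $C_{\rm in}(\infty)$ is invertible exactly when the conditions are regular. Since the equation is not purely dispersive, $|\arg\int_\D\mu|<\pi/4$, and hence
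\begin{equation}\label{eqn:Xi}
e_k(x_l,x_r)\to0\qquad\text{as }k\to\infty\text{ in }\Omega_0.
\end{equation}
Thus $(Eb)_{\rm out}=o(|b|)$. On the half line, $(Eb)_{\rm out}=0$.

\begin{lemma}\label{lem:gen}
The whole-line, half-line, and regular finite-interval problems are well posed.
\end{lemma}

\begin{proof}
Let $\nu$ be the finite measure $|\rho|\,dx$ plus unit masses at the finite endpoints. Write $w=w[h]$ and $z=v-w$. For large $k$, \eqref{eqn:integral} says $z=(1-K)^{-1}(Eb+Kw)$, and $\|Kw\|_\infty\le\|w\|_{L^1(\nu)}$. By Lemma~\ref{lem:K}, \eqref{eqn:bc} is then a linear system of the form $(C_{\rm in}(\infty)+o(1))b=O(\|w\|_{L^1(\nu)})$. Hence there is $\sigma_0>0$ such that, for $k\in\Omega_{\sigma_0}$, the boundary value problem has a unique solution, and
\[
|b|+\|v\|_{L^2(\nu)}\le C\|w[h]\|_{L^2(\nu)}.
\]
For $g\in L^2(\D)$, the identity $z=Eb+Kv$ and Fubini's theorem give
\[
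\int_\D(z_++z_-)\mu g\,dx=b_lw_-[g](x_l)+b_rw_+[g](x_r)+\int_\D\rho\big(v_-w_-[g]-v_+w_+[g]\big)\,dy.
\]
This is at most $C\|w[h]\|_{L^2(\nu)}\|w[g]\|_{L^2(\nu)}$ in modulus. By Lemma~\ref{lem:smooth},
\begin{equation}\label{eqn:H1}
\int_{\partial\Omega_\sigma}\Big|\int_\D(z_++z_-)\mu g\,dx\Big|\,|dk|\le C\|h\|\|g\|,\qquad\sigma>\sigma_0.
\end{equation}

Extend $\mu$ by $1$ and $h$ by $0$ to $\R$, and let $\cL_0=\mu^{-1}\partial_x\mu^{-1}\partial_x$. By Theorem~\ref{thm:d} with $\omega=\pi/4$, $\cL_0$ generates a bounded semigroup on $L^2(\R)$. The case $Z=1$ of \eqref{eqn:integral} shows that $(\lambda-\cL_0)^{-1}h=-(w_++w_-)/(2ik)$. Therefore, on $\D$,
\[
Z^{1/2}(\lambda-\cL)^{-1}Z^{-1/2}h=(\lambda-\cL_0)^{-1}h+\mathcal R(\lambda)h,\qquad \mathcal R(\lambda)h=-\frac{z_++z_-}{2ik}.
\]
By \eqref{eqn:H1}, the holomorphic function $\ip{\mathcal R(\lambda)h}{g}$ lies in the Hardy space $H^1$ of $\Re\lambda>\sigma_0$, with norm at most $C\|h\|\|g\|$. Cauchy's formula gives
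\[
\|\partial_\lambda^n\mathcal R(\lambda)\|\le C\,n!\,(\lambda-\sigma_0)^{-n-1},\qquad\lambda>\sigma_0,\quad n\ge0.
\]
The resolvent of $\cL_0$ obeys the same bounds, so that of $\cL$ does too. These are the Hille--Yosida conditions. The domain is dense, as it always is under these bounds in a reflexive space.
\end{proof}

\begin{lemma}\label{lem:formula}
For general $\gamma$, the pairs $(\Phi,\Delta)$ of Theorems~\ref{thm:wl}, \ref{thm:hl}, and~\ref{thm:fi} represent the solution.
\end{lemma}

\begin{proof}
For $k\in\Omega_\sigma$ and $\sigma>\|\gamma\|_\infty$, the values of $k\sqrt{1+\gamma/k^2}$ lie in a compact subset of $\Omega_0$. So $\Re(ik\fn)\le-c(k)<0$. Hence $|\cE_n|,|\tilde\cE_n|\le\|\rho\|_{L^1}^n/n!$, and the kernel of $\Phi_0$ decays exponentially in $|x-y|$. As in \cite{FD}, differentiation gives
\begin{align*}
\partial_x\cE_n^{(x,x_r)}&=-\rho\,\cE_{n-1}^{(x,x_r)}-(1-(-1)^n)\,ik\fn\,\cE_n^{(x,x_r)},\\
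\partial_x\tilde\cE_n^{(x_l,x)}&=\rho\,\tilde\cE_{n-1}^{(x_l,x)}+(1-(-1)^n)\,ik\fn\,\tilde\cE_n^{(x_l,x)}.
\end{align*}
It follows that
\[
v=e^{ikN}\Big(\sum_{n\text{ even}}\cE_n^{(x,x_r)},\ -\sum_{n\text{ odd}}\cE_n^{(x,x_r)}\Big),\qquad
\tilde v=e^{-ikN}\Big(\sum_{n\text{ odd}}\tilde\cE_n^{(x_l,x)},\ \sum_{n\text{ even}}\tilde\cE_n^{(x_l,x)}\Big)
\]
solve \eqref{eqn:system} with $h=0$ and with $\fn$ in place of $\mu$. By \eqref{eqn:subst} with $\beta\fn$ in place of $Z$, the functions $\psi_\pm$ solve $\alpha(\beta\psi')'+(\gamma+k^2)\psi=0$. Their Wronskian is constant, and letting $x\to x_l$ gives
\[
\beta(\psi_-\psi_+'-\psi_-'\psi_+)=2ik(\tilde v_-v_+-\tilde v_+v_-)=2ik\Delta_0.
\]
Thus $\alpha(\beta\Phi_0')'+(\gamma+k^2)\Phi_0=2ik\Delta_0q_0$. In each of the three cases $\Phi$ satisfies the boundary conditions by construction, so $\Phi\in\dom\cL$ and $(\cL+k^2)\Phi=2ik\Delta q_0$.

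If $\Delta_0(k)=0$, extend the coefficients to $\R$, with $\mu=1$ and with $Z,\gamma$ continuous and locally constant outside $\D$. This leaves $\Delta_0$ unchanged, and $\psi_+$ becomes an $L^2$ eigenfunction of a whole-line problem, with eigenvalue $-k^2$. If $\Delta_0(k)\ne0$ and $\Delta(k)=0$, then $-k^2$ is an eigenvalue of $\cL$. For large $\sigma$, Lemma~\ref{lem:gen} excludes both. Hence
\[
\Phi/\Delta=-2ik\,(\lambda-\cL)^{-1}q_0.
\]
For a $C_0$-semigroup on a Hilbert space, $\frac1{2\pi i}\int_{\sigma-iR}^{\sigma+iR}e^{\lambda t}(\lambda-\cL)^{-1}q_0\,d\lambda$ converges in norm to $e^{t\cL}q_0$, for every $q_0$, every $t>0$, and every $\sigma$ above the growth bound \cite{haase}. The substitution $\lambda=-k^2$ traverses $\partial\Omega_\sigma$ from right to left, and gives \eqref{eqn:rep}.
\end{proof}

\section{Proofs: the conditions are necessary}\label{app:nec}

We use that the generator of a $C_0$-semigroup satisfies
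\begin{equation}\label{eqn:HY}
\|(\lambda-\cL)q\|\ge c\,\Re\lambda\,\|q\|\qquad\text{for }q\in\dom\cL\text{ and large }\Re\lambda.
\end{equation}

\begin{lemma}\label{lem:frozen}
Let $d=1$ and $\alpha^{\pm1},\beta^{\pm1}\in L^\infty$. Let $\alpha_n,\beta_n$ be the restrictions of $\alpha,\beta$ to intervals $I_n\Subset\D$ of lengths $h_n\to0$, rescaled to $(0,1)$. Suppose that $1/\alpha_n$ and $1/\beta_n$ converge weak-$*$ to nonzero constants $1/\alpha_*$ and $1/\beta_*$, with $\Re(\alpha_*\beta_*)<0$. Then \eqref{eqn:HY} fails. It also fails on $\R^d$ for the coefficients $\alpha(x_1),\beta(x_1)$.
\end{lemma}

\begin{proof}
Fix $\eta\in C_c^\infty(0,1)$ with $\int\eta=1$, and let $\phi=e^{imy}\eta$, $m\ge1$. Put
\[
g_n=\alpha_*\beta_*(\phi''+r_n\eta+s_n\eta'),\qquad \phi_n(y)=\int_0^y\frac1{\beta_n(\xi)}\int_0^\xi\frac{g_n}{\alpha_n}\,d\xi'\,d\xi.
\]
The conditions $(\beta_n\phi_n')(1)=\phi_n(1)=0$ form a linear system for $(r_n,s_n)$. It converges to a nonsingular triangular system with zero right side, so it has a solution tending to zero. Then $\phi_n\to\phi$ and $\alpha_n(\beta_n\phi_n')'=g_n\to\alpha_*\beta_*\phi''$ uniformly.

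Rescaling $\phi_n$ to $I_n$ and extending by zero gives $q_n\in\dom\cL$. For $\lambda_n=-\alpha_*\beta_*m^2h_n^{-2}$,
\[
\limsup_{n\to\infty}\frac{\|(\lambda_n-\cL)q_n\|}{\Re\lambda_n\,\|q_n\|}\le C\,\frac{\|\phi''+m^2\phi\|}{m^2\|\phi\|}\le\frac Cm.
\]
For large $m$ this contradicts \eqref{eqn:HY}. On $\R^d$, multiply $q_n$ by a fixed test function of $x_2,\dots,x_d$. The additional term is $O(\|q_n\|)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Assume (b), and let $[a_j,b_j]$ be the smallest interval containing the $j$th projection of $\Theta$. Put $l=(a_1-a_2-\pi/2)/2$ and $u=(b_1-b_2+\pi/2)/2$. Then $0<u-l<\pi$, $\arg\alpha\in[l,u]$, and $\arg\beta\in[-\pi/2-l,\pi/2-u]$. After $\alpha$ is divided and $\beta$ is multiplied by $e^{i(u+l)/2}$, Assumption~\ref{ass:d} holds with $\omega=(u-l)/2$. Theorem~\ref{thm:d} gives (a).

If (b) fails, then $\cos(\theta_1+\theta_2')<0$ for two points of $\Theta$. Consider the two media
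\[
(\alpha,\beta)=(\delta e^{i\theta_1},\delta^{-1}e^{i\theta_2})\qquad\text{and}\qquad(\alpha,\beta)=(\delta^{-1}e^{i\theta_1'},\delta e^{i\theta_2'}).
\]
Fill each interval $2^{-n}<x_1<2^{1-n}$, $n\ge1$, with $2n$ equal alternating layers, and use the first medium elsewhere. The limits in Lemma~\ref{lem:frozen} are the harmonic means, so $\alpha_*\beta_*=4\delta^2e^{i(\theta_1+\theta_2')}(1+O(\delta^2))$. For small $\delta$, the lemma shows that (a) fails.
\end{proof}

\begin{proof}[Necessity in Theorems~\ref{thm:wl}, \ref{thm:hl}, and~\ref{thm:fi}]
If \eqref{eqn:petr} fails, apply Lemma~\ref{lem:frozen} at a common Lebesgue point of $1/\alpha$ and $1/\beta$ where $\Re(\alpha\beta)<0$.

Suppose \eqref{eqn:petr} holds and the conditions on the finite interval are not regular. We may take $\gamma=0$. Choose $b\ne0$ with $C_{\rm in}(\infty)b=0$, and let $k=i\tau$, $\tau\to\infty$. By \eqref{eqn:subst}, $v=(1-K)^{-1}Eb=Eb+o(1)$ defines a solution $y$ of $\alpha(\beta y')'=\tau^2y$. We have $|y|\ge c$ within distance $1/\tau$ of one endpoint, so $\|y\|\ge c\tau^{-1/2}$. By \eqref{eqn:Xi}, the left side of \eqref{eqn:bc} is $o(1)$. The limiting boundary forms are independent, so this error equals the value of the forms on endpoint data $(z,\beta z'/\tau)$ of size $o(1)$.

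We realize the data at $x_l$ by
\[
z(x)=-\int_x^{x_r}\frac{\tau\chi(\tau(\xi-x_l))}{\beta(\xi)}\,d\xi,\qquad\chi=p_0\chi_0+p_1\chi_1.
\]
Here $\chi_0,\chi_1\in C_c^\infty([0,1))$ are fixed, with $\chi_0(0)=1$, $\chi_1(0)=0$, $\chi_1\ge0$, and $\int\chi_1=1$. The flux determines $p_0$. The coefficient of $p_1$ in $z(x_l)$ is bounded away from zero, because $1/\beta=\mu/Z$, $Z$ is continuous, and $\Re\mu\ge c$. So $p_0,p_1=o(1)$. Adding the analogous function at $x_r$, we obtain $y-z\in\dom\cL$ with
\[
\|z\|+\tau^{-2}\|\alpha(\beta z')'\|=o(\tau^{-1/2}).
\]
Then $\|(\tau^2-\cL)(y-z)\|=o(\tau^2)\|y-z\|$, which contradicts \eqref{eqn:HY}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:counter}]
As in McIntosh's example \cite{mc72}, we exploit the unboundedness of triangular truncation. Let $S$ be multiplication by the variable on $L^2(1,2)$, let $e\in C_c^\infty(1,2)$ have norm one, and let $\Pi=\ip{\cdot}{e}e$. For small $\delta>0$ put
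\[
G=i(1+i\delta\Pi)S,\qquad y(t)=\exp(tG)e,\qquad b(t)=\ip{Sy(t)}{e},\qquad b_0(t)=\ip{S\exp(itS)e}{e}.
\]
The function $b_0$ decays rapidly, and $\int_0^\infty b_0=i$. Duhamel's formula reads
\[
y(t)=\exp(itS)e-\delta\int_0^tb(s)\exp(i(t-s)S)e\,ds,
\]
so $b=b_0-\delta b_0*b$. We fix $\delta\le1/4$ so small that $b\in L^1(0,\infty)$ and $\delta\|b\|_{L^1}\le1/2$. Then $\int_0^\infty b=i/(1+i\delta)$ and $1/2\le\|y(t)\|\le3/2$.

Let $W$ be the $n\times n$ matrix with zero diagonal and $W_{j\ell}=1/(\pi(\ell-j))$ otherwise. By Hilbert's inequality, $\|W\|\le1$. On $\C^n\otimes L^2(1,2)$, for $\lambda_j\ge1$ and $|\zeta|\le\delta$, put
\[
\Lambda=\operatorname{diag}(\lambda_j)\otimes S,\qquad B_\zeta=1+(i\delta+\zeta W)\otimes\Pi,\qquad T(\zeta)=\exp(iB_\zeta\Lambda).
\]
We have $\Im B_\zeta\ge0$ and $\|B_\zeta-1\|\le1/2$. Hence $(P,Q)=(e^{i\pi/4}B_\zeta^{-1},e^{-i\pi/4}\Lambda)$ is admissible, with $\omega=\pi/4$ and an absolute $\kappa$, and $T(\zeta)=\exp(-L)$.

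If $T'(0)$ is applied to $e$ placed in slot $\ell$, the component in slot $j$ is
\[
iW_{j\ell}\int_0^1y(\lambda_j(1-t))\,\lambda_\ell b(\lambda_\ell t)\,dt.
\]
As $\lambda_\ell\to\infty$ with $\lambda_j$ fixed, this tends to $-W_{j\ell}\,y(\lambda_j)/(1+i\delta)$. As $\lambda_j\to\infty$ with $\lambda_\ell$ fixed, it tends to zero, by integration by parts using $y=G^{-1}y'$. Choose $\lambda_1\ll\dots\ll\lambda_n$ successively so that the components are within $1/n$ of the first limit for $\ell>j$, and of zero for $\ell<j$. Testing on $n^{-1/2}(e,\dots,e)$ gives $\|T'(0)\|\ge c\log n-C$. By Cauchy's estimate, $\|T(\zeta_n)\|\ge\delta(c\log n-C)$ for some $|\zeta_n|=\delta$.

The direct sum over $n$ of the corresponding pairs is admissible. A semigroup generated by its $-L$ would restrict at $t=1$ to $T(\zeta_n)$ on the $n$th summand, and so could not consist of bounded operators.
\end{proof}

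\end{appendices}

\end{document}
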